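\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\makeatletter
\def\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex plus -1ex minus -.2ex}{-.1em}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pf}[1]{\noindent{\bf #1\ \ }}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}

\title{Partition norms and bounded distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short elementary proof is given of the theorem of Milman and
Tomczak-Jaegermann that a Banach space with bounded distortions has an
asymptotic $l_p$ or asymptotic $c_0$ subspace. The proof rests on two
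inequalities for an explicit family of equivalent norms and on the
connectedness of $[1,\infty]$. It also shows that the asymptotic
constant of the subspace is at most the distortion constant of the space.
\end{abstract}

\section{Introduction}

How close to a multiple of the original norm can an equivalent norm be
brought by restricting it to an infinite-dimensional subspace? On $l_1$
and $c_0$ it can be brought arbitrarily close (James [J.64]). Milman
[M.71] showed that a space in which this is hereditarily possible
contains some $l_p$ or $c_0$. Tsirelson's space [Ts.74] contains none of
these, and Schlumprecht's space [S.91] and the spaces $l_p$,
$1<p<\infty$, [O-S.94] even admit arbitrarily large distortions. This
note is about spaces whose distortions stay bounded.

\subsection{}\label{statement}
Spaces and subspaces are infinite-dimensional, and $S(W)$ is the unit
sphere of $W$. Let $d(X)$ be the infimum of the numbers $D$ with the
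following property: for each subspace $Z\subset X$ and each equivalent
norm $f$ on $Z$, some subspace $W\subset Z$ satisfies
\begin{equation}\label{dist}
  \sup_{S(W)} f\le D\,\inf_{S(W)} f .
\end{equation}
The space $X$ has {\em bounded distortions} if $d(X)<\infty$. This is the
usual form of the definition (cf.\ [O-T-W.97]). In [M-T.93] the same
hypothesis is phrased as a bound on the ratios $\delta/\beta$, where
$[\beta,\delta]$ runs through the tilda-spectra of equivalent norms. Such
a bound gives (\ref{dist}) for every larger $D$, since on the sphere of a
suitable subspace $f$ takes its values in $[\beta-\ep,\delta+\ep]$.

\medskip
\noindent{\bf Definition\ \ }
Let $1\le p\le\infty$, and let $Y$ have a normalized basis $\{y_k\}$.
Write $\lambda_p(Y)$ for the infimum of the constants $C$ such that to
each $n$ there corresponds an $m$ for which
\begin{equation}\label{asym}
  C^{-1}\|a\|_p\le\Bigl\|\sum_{i=1}^n a_iz_i\Bigr\|\le C\|a\|_p
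\end{equation}
whenever $a=(a_1,\ldots,a_n)$ are scalars and $z_1<\dots<z_n$ are
normalized blocks of $\{y_k\}_{k>m}$. If $\lambda_p(Y)<\infty$, then $Y$
is an {\em asymptotic $l_p$ space} (an {\em asymptotic $c_0$ space} when
$p=\infty$).

\begin{thm}\label{main}
If $X$ has bounded distortions, then there are $p\in[1,\infty]$ and a
subspace $Y\subset X$ with a basis such that
$$\lambda_p(Y)\le d(X).$$
\end{thm}

This is the main theorem of Milman and Tomczak-Jaegermann [M-T.93], who
obtained it with $\lambda_p(Y)$ bounded by a function of $d(X)$. In the
form above it also contains Milman's theorem, as the case $d(X)=1$.

\subsection{}
The proof in [M-T.93] stabilizes functions of several block variables,
builds from them a subsymmetric norm, and identifies that norm by Zippin's
theorem [Z.66]. The simplest earlier proof we know is Maurey's [Ma.95]. He
takes $p$ from Krivine's theorem [K.76], after stabilizing the set of
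Krivine exponents. He then stabilizes two sequences of constants, one of
them defined in the dual space, and bounds each by constructing a pair of
asymptotic sets. In both proofs a structure theorem supplies the exponent.

Here no such theorem is needed, because we do not look for $p$ in advance.
For {\em every} exponent $q$ we cut a vector into $N$ successive pieces so
as to maximize the $l_q$-sum of their norms. This defines an equivalent
norm, which on a suitable subspace is a multiple $\beta_N$ of the original
one, up to the factor $d(X)$. If $\beta_N$ stays bounded as
$N\to\infty$, we get a lower $l_q$ estimate. If it does not, we get an
upper $l_q$ estimate. Since $[1,\infty]$ is connected, some exponent has
both.

\subsection{}
The norms themselves are not new. For $q=1$ they are those with which
Schlumprecht distorted his space [S.91]. They appear in dual form, with
$q$ a Krivine exponent, in [Ma.95]. Pelczar [P.09] used them and their
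duals to give short proofs of the cases $p=1$ and $p=\infty$, assuming
that every block subspace contains block copies of $l_1^n$, respectively
$l_\infty^n$. The counting of intervals in Lemma~\ref{cut} is a variant of
an argument of Schlumprecht which Maurey also uses, and the treatment of
bounded $\beta_N$ is in the spirit of [J.64]. What we believe to be new is
the alternative of Proposition~\ref{alt}, valid with no prior information
on the exponent, and its use in place of the theorems of Krivine and
Zippin.

\section{Preliminaries}

\subsection{}\label{basis}
We use only two facts from the literature, both from the first section of
[L-T.77] (1.a.5, and 1.a.11 with its proof). Every Banach space contains a
basic sequence. Also, if $W$ is a subspace of a space $Z$ with a basis and
$\ep>0$, then $Z$ has a block subspace $V$ such that every point of $S(V)$
lies within $\ep$ of $S(W)$.

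Passing to a subspace does not increase $d(X)$, so we assume that $X$ has
a basis $\{e_i\}$, and we put $d=d(X)\ge1$. Equivalent norms are Lipschitz
functions. Hence, by the second fact, if $Z$ is a block subspace and
$D>d$, then $W$ in (\ref{dist}) can be chosen to be a block subspace.

A {\em block} is a non-zero vector of finite support, and $x<y$ means
$\max\supp x<\min\supp y$. For a finite interval $I$ of integers and
$x=\sum t_ie_i$, let $Ix=\sum_{i\in I}t_ie_i$. Fix $K$ such that
$\|Ix\|\le K\|x\|$ for all $I$ and $x$.

\subsection{}\label{norms}
For $1\le q\le\infty$ and $N\ge1$ define the {\em partition norm}
$$
  |x|_{q,N}=\sup_{I_1<\dots<I_N}
      \bigl\|\,(\|I_1x\|,\ldots,\|I_Nx\|)\,\bigr\|_q ,
$$
where the $I_j$ are successive finite intervals, some of which may be
empty. These norms are non-decreasing in $N$, and
\begin{equation}\label{equiv}
  \|x\|\le|x|_{q,N}\le KN^{1/q}\|x\|\qquad\text{for } x\in X.
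\end{equation}

The space $l_p$ shows what they measure. There $|x|_{q,N}=\|x\|$ for
$q\ge p$, whereas for $q<p$ a sum $x$ of $N$ successive normalized blocks
has $|x|_{q,N}\ge N^{1/q-1/p}\|x\|$. So the growth in $N$ tells on which
side of $p$ the exponent $q$ lies.

\section{Spaces with bounded distortions}

\subsection{}\label{stab}
We first choose the subspace $Y$. Let $Q$ consist of $\infty$ and the
rational numbers $q\ge1$. List the norms $|\cdot|_{q,N}$, with $q\in Q$
and $N\ge1$, as $f_1,f_2,\ldots$, repeating each of them infinitely often.
By \ref{basis} there are block subspaces $Z_1\supset Z_2\supset\cdots$
such that
$$
  \sup_{S(Z_k)}f_k\le(d+1/k)\inf_{S(Z_k)}f_k .
$$
Take normalized blocks $y_1<y_2<\cdots$ with $y_k\in Z_k$. Let $Y$ be
their closed span, and let $Y_m$ be the closed span of $\{y_k\}_{k>m}$.
For $q\in Q$ define the monotone limits
$$
  \beta_N(q)=\lim_{m\to\infty}\ \inf_{x\in S(Y_m)}|x|_{q,N},\qquad
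  \delta_N(q)=\lim_{m\to\infty}\ \sup_{x\in S(Y_m)}|x|_{q,N}.
$$
The sequence $\beta_N(q)$ is non-decreasing in $N$, and since
$Y_k\subset Z_k$ for all $k$,
\begin{equation}\label{bd}
  1\le\beta_N(q)\le\delta_N(q)\le d\,\beta_N(q).
\end{equation}
The hypothesis on $X$ will not be used again.

\subsection{}
Call $q\in[1,\infty]$ an {\em upper exponent} if for every $n$ and every
$C>d$ there is an $m$ such that all blocks $x_1<\dots<x_n$ in $Y_m$
satisfy
$$
  \|x_1+\dots+x_n\|\le C\,\bigl\|(\|x_1\|,\ldots,\|x_n\|)\bigr\|_q .
$$
Call $q$ a {\em lower exponent} if the same holds for the inequality
$$
  \bigl\|(\|x_1\|,\ldots,\|x_n\|)\bigr\|_q\le C\,\|x_1+\dots+x_n\| .
$$

\begin{prop}\label{alt}
Let $q\in Q$. If the sequence $\{\beta_N(q)\}_N$ is bounded, then $q$ is a
lower exponent. If it is unbounded, then $q$ is an upper exponent.
\end{prop}

The proposition is proved in the next section. First we derive the theorem
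from it.

\subsection{}
\pf{Proof of Theorem~\ref{main}}
Let $\cU$ and $\cL$ be the sets of upper and of lower exponents. Both are
closed in $[1,\infty]$, because
$$
  \|a\|_r\le n^{|1/q-1/r|}\,\|a\|_q\qquad\text{for } a=(a_1,\ldots,a_n),
$$
and for fixed $n$ the factor tends to $1$ as $1/q-1/r\to0$. By
Proposition~\ref{alt} their union contains the dense set $Q$, so
$\cU\cup\cL=[1,\infty]$. The triangle inequality gives $1\in\cU$. By
(\ref{equiv}) we have $\beta_N(\infty)\le K$ for all $N$, so
$\infty\in\cL$.

As $[1,\infty]$ is connected, there is a point $p\in\cU\cap\cL$. Taking
$x_i=a_iz_i$ we get (\ref{asym}) for every $C>d$, first when all $a_i$ are
non-zero and then, by continuity, in general. Thus $\lambda_p(Y)\le d$.
\qed

\section{Inequalities for partition norms}

\subsection{}
Partition norms are nearly $l_q$-additive on successive blocks. In one
direction we have to allow more intervals. In the other we make an error,
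and the essential point is that this error does not depend on $N$.

\begin{lemma}\label{cut}
Let $x_1<\dots<x_n$ be blocks with sum $x$, and put
$\sigma=\bigl\|(|x_1|_{q,N},\ldots,|x_n|_{q,N})\bigr\|_q$. Then
$$
  \sigma\le|x|_{q,nN}\qquad\text{and}\qquad
  |x|_{q,N}\le\sigma+nK\|x\| .
$$
\end{lemma}

\pf{Proof}
For each $i$ take $N$ intervals which attain $|x_i|_{q,N}$ and lie in
$[\min\supp x_i,\max\supp x_i]$. Each of these intervals $I$ satisfies
$Ix=Ix_i$, and together they form $nN$ successive intervals. This gives
the first inequality.

For the second, let $I_1<\dots<I_N$ be arbitrary. An interval which meets
the supports of two or more of the $x_i$ contains one of the points
$\max\supp x_i$. So there are at most $n$ such intervals, and the
corresponding numbers $\|I_jx\|$ add up to at most $nK\|x\|$. Any other
interval with $I_jx\ne0$ meets the support of exactly one $x_i$, and then
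$I_jx=I_jx_i$. The numbers $\|I_jx\|$ belonging in this way to a given $i$
have $l_q$-norm at most $|x_i|_{q,N}$. Hence, for all $i$ together, they
have $l_q$-norm at most $\sigma$. The triangle inequality in $l_q^N$
finishes the proof.
\qed

\subsection{}
\pf{Proof of Proposition~\ref{alt}}
Fix $n$ and $C>d$, and write $\beta_N=\beta_N(q)$. Let $0<\ep<1$ and
$N\ge1$. By (\ref{bd}) there is an $m$ such that
$$
  (1-\ep)\beta_M\|z\|\le|z|_{q,M}\le(1+\ep)\,d\,\beta_M\|z\|
  \qquad\text{for } z\in Y_m,\ M\in\{N,nN\}.
$$
Let $x_1<\dots<x_n$ be blocks in $Y_m$ with sum $x$, and put
$s=\|(\|x_1\|,\ldots,\|x_n\|)\|_q$. Insert the above estimates, for
$z=x_i$ and $z=x$, into the two inequalities of Lemma~\ref{cut}, and
divide by $\beta_N$. We obtain
\begin{align}
  (1-\ep)\,s&\le(1+\ep)\,d\,\frac{\beta_{nN}}{\beta_N}\,\|x\|,
     \label{low}\\
  \Bigl(1-\ep-\frac{nK}{\beta_N}\Bigr)\|x\|&\le(1+\ep)\,d\,s.
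     \label{up}
\end{align}
If the non-decreasing sequence $\beta_N$ is bounded, then
$\beta_{nN}/\beta_N\to1$, and for $\ep$ small and $N$ large (\ref{low})
gives $s\le C\|x\|$. If it is unbounded, then $nK/\beta_N\to0$, and for
$\ep$ small and $N$ large (\ref{up}) gives $\|x\|\le Cs$.
\qed

\section{Non-distortable spaces and final remarks}

\subsection{}
Since nothing is lost in the constant, the isometric theory needs no
separate treatment. The deduction below is the standard one, which is also
recalled in the last section of [M-T.93].

\begin{cor}[Milman]
If $d(X)=1$, then there is $p\in[1,\infty]$ such that for every $\ep>0$
some sequence in $X$ is $(1+\ep)$-equivalent to the unit vector basis of
$l_p$ (of $c_0$, if $p=\infty$).
\end{cor}

\pf{Proof}
Theorem~\ref{main} gives $\lambda_p(Y)=1$. Choose $\ep_i>0$ with
$\prod(1+\ep_i)\le1+\ep$. Then choose a subsequence $\{u_i\}$ of $\{y_k\}$
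such that (\ref{asym}) holds with $n=2$ and $C=1+\ep_i$ for blocks of
$\{u_j\}_{j\ge i}$. For finitely supported $a$ put
$t_i=\|\sum_{j\ge i}a_ju_j\|$. Then $t_i$ agrees with
$\|(a_i,t_{i+1})\|_p$ up to the factor $1+\ep_i$. By iteration, $t_1$
agrees with $\|a\|_p$ up to the factor $1+\ep$.
\qed

\subsection{}
The hypothesis was applied only to the countably many norms of
\ref{norms} with $q\in Q$. So the proof gives a little more. Let $X$ be
any space with a basis, and let $D\ge1$. Either some block subspace $Y$
has $\lambda_p(Y)\le D$ for some $p$, or there are a block subspace $Z$
and a partition norm $f$ such that (\ref{dist}) fails for every subspace
$W$ of $Z$. The scalars may be real or complex throughout.

\section*{References}
\begin{description}\small
\item[{[J.64]}] R.~C.~James, Uniformly non-square Banach spaces,
  {\em Ann.\ of Math.} 80 (1964), 542--550.
\item[{[K.76]}] J.-L.~Krivine, Sous-espaces de dimension finie des espaces
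  de Banach r\'eticul\'es, {\em Ann.\ of Math.} 104 (1976), 1--29.
\item[{[L-T.77]}] J.~Lindenstrauss and L.~Tzafriri, {\em Classical Banach
  Spaces I}, Springer, 1977.
\item[{[Ma.95]}] B.~Maurey, A remark about distortion,
  {\em Oper.\ Theory Adv.\ Appl.} 77 (1995), 131--142;
  arXiv:math/9306212.
\item[{[M.71]}] V.~D.~Milman, Geometric theory of Banach spaces II:
  Geometry of the unit sphere, {\em Russian Math.\ Surveys} 26 (1971),
  79--163.
\item[{[M-T.93]}] V.~D.~Milman and N.~Tomczak-Jaegermann, Asymptotic $l_p$
  spaces and bounded distortions, {\em Contemp.\ Math.} 144 (1993),
  173--195; arXiv:math/9209214.
\item[{[O-S.94]}] E.~Odell and Th.~Schlumprecht, The distortion problem,
  {\em Acta Math.} 173 (1994), 259--281.
\item[{[O-T-W.97]}] E.~Odell, N.~Tomczak-Jaegermann and R.~Wagner,
  Proximity to $\ell_1$ and distortion in asymptotic $\ell_1$ spaces,
  {\em J.\ Funct.\ Anal.} 150 (1997), 101--145; arXiv:math/9704214.
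\item[{[P.09]}] A.~M.~Pelczar, Note on distortion and Bourgain
  $\ell_1$-index, {\em Studia Math.} 190 (2009), 147--161;
  arXiv:0709.2272.
\item[{[S.91]}] Th.~Schlumprecht, An arbitrarily distortable Banach space,
  {\em Israel J.\ Math.} 76 (1991), 81--95.
\item[{[Ts.74]}] B.~S.~Tsirelson, Not every Banach space contains $l_p$ or
  $c_0$, {\em Funct.\ Anal.\ Appl.} 8 (1974), 138--141.
\item[{[Z.66]}] M.~Zippin, On perfectly homogeneous bases in Banach
  spaces, {\em Israel J.\ Math.} 4 (1966), 265--272.
\end{description}

\end{document}
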